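\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,times}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vrp}{\varphi}
\newcommand{\hV}{\widehat V}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FDR}{\mathrm{FDR}}

\begin{document}

\title{Competition-based FDR control for arbitrarily dependent spectra\\ with the fewest possible decoy databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Target-decoy competition controls the false discovery rate (FDR) when incorrect matches are independent, a condition that tandem mass spectra routinely violate. The multiple-decoy procedures of \citet{emery} rely on a similar condition, and they do not cover spectrum identification, where the set of incorrect matches is itself random. We assume only that $d$ decoy databases are exchangeable, as whole databases, with the irrelevant part of the target database. We give a procedure whose FDR at nominal level $\alpha$ is at most $\max\{\alpha,1/(d+1)\}$ in finite samples. The bound allows any dependence between spectra, uncalibrated scores, and any data-driven choice from a prespecified family of reporting rules. If the dependence happens to be weak, and the Bayes oracle thresholds the score in the upper tail of its null distribution, then the procedure asymptotically attains the oracle's power up to a loss that is exponentially small in $d$. Conversely, if $d+1<1/\alpha$ then every valid procedure reports nothing with probability at least $1-\alpha(d+1)$, and oracle power is out of reach even if the databases are known to be iid. The critical number of decoy databases is therefore $1/\alpha-1$, or 99 at the customary 1\% threshold.
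\end{abstract}

\noindent{\sc Keywords:} false discovery rate, spectrum identification, multiple decoys, arbitrary dependence, oracle power

\section{Introduction}

Much of what we know about the protein content of a biological sample comes from tandem mass spectrometry. The instrument records a long list of spectra, each typically produced by one peptide. A search engine then assigns to each spectrum its best match in a database of ``target'' peptides. Many of these peptide-spectrum matches (PSMs) are wrong, so the analyst must decide which of them to report.

The usual criterion is the false discovery rate (FDR) of \citet{bh}, and the usual tool is target-decoy competition (TDC), which also searches a database of shuffled or reversed ``decoy'' peptides \citep{elias}. TDC provably controls the FDR if the incorrect matches independently fall on the target or the decoy side with equal probability \citep{he,bc}.

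Spectra are not independent, however. One peptide often generates many similar spectra, and these tend to make the same mistake. \citet{he} showed that this breaks TDC, and left open whether any procedure can always control the FDR among PSMs. \citet{lin} observed the resulting bias in real data and advised against reporting PSM-level results.

It is natural to ask whether additional decoy databases can help. \citet{emery} developed a framework for multiple decoys and used it to detect more peptides. Their guarantee requires each null hypothesis to be exchangeable with its decoys separately from the other hypotheses, and it holds only for tuning parameters that are fixed in advance. They also point out that their assumptions fail in spectrum identification, where their recommended procedure is too liberal.

In this paper we determine how many decoy databases it takes to dispense with independence. We introduce a procedure, balanced decoy competition (BDC), and prove three things about the problem.
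\begin{itemize}
\item With $d\ge1/\alpha-1$ decoy databases, BDC controls the FDR at level $\alpha$ in finite samples, whatever the dependence between the spectra (Theorem~\ref{thm:fdr}).
\item This protection is asymptotically almost free. Under weak dependence and a natural condition on the Bayes oracle, BDC attains the oracle's power up to an exponentially small loss (Theorems~\ref{thm:finite} and~\ref{thm:oracle}).
\item No procedure achieves both with fewer databases (Theorem~\ref{thm:lower}).
\end{itemize}
Some lower bound of order $1/\alpha$ is to be expected, because a Monte Carlo test of a single hypothesis already needs $1/\alpha-1$ draws. The point is that this same number suffices for any number of dependent spectra, with no part of the level $\alpha$ set aside to pay for the dependence.

Nothing in the argument is specific to spectra. It applies to any search in which a best match may be wrong and exchangeable decoy searches are available. A simpler variant covers ordinary multiple testing with dependent hypotheses, which includes peptide detection (Supplementary Section~\ref{sup:fixed}).

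\section{Background}

We first recall the standard model for spectrum identification and the competition that is applied to it. We then state our only assumption.

\subsection{Spectrum identification with native and foreign spectra}

We use the model of \citet{kkn} and \citet{kn18}. For spectrum $i=1,\dots,m$, let $X_i$ be the score of the match with its generating peptide. We set $X_i=-\infty$ if the spectrum is ``foreign,'' meaning that this peptide is missing from the target database. Let $Y_i^0$ be the best score among the remaining, irrelevant, target peptides. Neither score is observed. We see only the target score
\[
Z_i=\max\{X_i,Y_i^0\},
\]
and the $i$th PSM is \emph{incorrect} if $Y_i^0>X_i$. We also observe the best scores $Y_i^1,\dots,Y_i^d$ in $d$ decoy databases, and possibly covariates $C_i$ such as the precursor mass and charge. We assume that the scores $X_i,Y_i^0,\dots,Y_i^d$ of one spectrum are distinct; ties between incorrect matches can be broken at random. Throughout,
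\[
n\coloneqq d+1 .
\]

If a procedure reports $R$ PSMs, of which $V$ are incorrect, then its false discovery proportion (FDP) is $V/\max\{R,1\}$ and its FDR is the expected FDP. We measure power by $S=R-V$, the number of correct discoveries.

\subsection{FDR control by competition}\label{sec:max}

The ``max method'' of \citet{emery} calls spectrum $i$ a target win if $Z_i$ exceeds all $d$ decoy scores, and a decoy win otherwise. It sorts the spectra by decreasing winning score and reports the target wins in the longest initial segment for which
\begin{equation}\label{eq:max}
\frac{1+\#\{\text{decoy wins}\}}{d\cdot\#\{\text{target wins}\}}\le\alpha .
\end{equation}
For $d=1$ this is TDC. The proof of FDR control treats the outcomes of the incorrect matches as independent coin tosses.

\subsection{The problem of dependent spectra}

Think of the scores $Y_i^j$ as an array with one row per spectrum and one column $Y^j=(Y_1^j,\dots,Y_m^j)$ per database. Write $X=(X_i)$ and $C=(C_i)$.

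\begin{defn}\label{def:exch}
We have \emph{exchangeable databases} if the joint law of $(C,X,Y^0,\dots,Y^d)$ is unchanged by permuting the $n$ columns $Y^0,\dots,Y^d$.
\end{defn}

This holds if, given the spectra and their correct matches, the irrelevant target peptides and the $d$ decoy databases are iid random databases. The same permutation acts on every row, so the dependence between rows is unrestricted. The null distribution may also vary from one spectrum to the next, that is, the scores need not be calibrated.

\section{Controlling the FDR under arbitrary dependence}

\subsection{Why are more decoys not enough?}

Under Definition~\ref{def:exch} the max method can fail completely, however large $d$ is.

\begin{example}\label{ex:fail}
Fix an integer $K\ge1+1/\alpha$. Let all spectra be foreign, and split them into $n$ groups of sizes $K,K^2,\dots,K^n$. Match the groups to the $n$ columns uniformly at random. Let each column win all the spectra of its group, with winning scores that decrease from one group to the next. If the target wins group $j$, then at the end of that group the left side of \eqref{eq:max} equals $(1+K+\dots+K^{j-1})/(dK^j)\le\alpha$. Hence discoveries are always made, and the FDR is $1$.
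\end{example}

In this example the decoy databases disagree sharply with one another, and the max method discards that information by pooling their wins. Our procedure measures the disagreement and lowers its level accordingly.

\subsection{Balanced decoy competition}\label{sec:bdc}

From here on BDC uses $d\ge2$ decoy databases, and we set
\[
r\coloneqq\lceil d/3\rceil=\lfloor(n+1)/3\rfloor .
\]
Let $A_i(z)=\{Y_i^l:1\le l\le d,\ Y_i^l>z\}$ be the set of decoy scores of spectrum $i$ that exceed $z$.

\begin{defn}
A \emph{rule} is a measurable function $\vrp(c,z,A)\in\{0,1\}$ of the covariates, a score, and a finite set of higher scores, with $\vrp(c,z,A)=0$ whenever $|A|\ge r$. The rule is \emph{monotone} if $\vrp(c,z,A)=1$ implies $\vrp(c,y,A\cap(y,\infty))=1$ for every $y\in A$.
\end{defn}

Thus a rule only reports matches that rank in the top third of their row. For example, the monotone rules $\one\{z\ge t,\ |A|<\rho\}$ with $\rho\le r$ combine a score threshold with a rank threshold. Here $\rho/n$ plays the part of the tuning parameter $c$ of \citet{emery}.

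\medskip\noindent
\emph{Input:} the covariates $C_i$, target score $Z_i$ and decoy scores $Y_i^1,\dots,Y_i^d$ of each spectrum.

\medskip\noindent
\emph{Parameters:} a level $\alpha\in(0,1/2]$, an offset $s>0$, and a finite or countable family $\Phi$ of rules.

\medskip\noindent
\emph{Procedure:}
\begin{enumerate}
\item For each $\vrp\in\Phi$ form the list $D(\vrp)=\{i:\vrp(C_i,Z_i,A_i(Z_i))=1\}$, and let $R(\vrp)=|D(\vrp)|$. Mark the decoy matches that beat the target and pass the rule:
\[
h_{il}=\one\{Y_i^l>Z_i\}\,\vrp\big(C_i,Y_i^l,A_i(Y_i^l)\big).
\]
A marked match has rank $\rho_{il}=1+|A_i(Y_i^l)|\le r\le n-2$.

\item For each decoy database $k=1,\dots,d$ compute the following, where the first two sums run over marked matches only:
\begin{align*}
U_k(\vrp)&=\sum_i h_{ik}\,\frac{d}{n-\rho_{ik}},\\
J_k(\vrp)&=\sum_i\sum_{l\ne k}h_{il}\,\one\{Y_i^l>Y_i^k\}\,\frac{d}{(n-\rho_{il})(n-\rho_{il}-1)},\\
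T_k(\vrp)&=\#\{i\in D(\vrp):Y_i^k>Z_i\}.
\end{align*}

\item Define the estimated number of incorrect PSMs and the \emph{imbalance} of the decoys:
\begin{equation}\label{eq:defs}
\hV(\vrp)=\max_k\max\{J_k(\vrp)+s,\ T_k(\vrp)\},\qquad
\gamma=\max\Big\{1,\ \sup_{\vrp\in\Phi}\max_k\frac{U_k(\vrp)}{J_k(\vrp)+s}\Big\}.
\end{equation}

\item Call $\vrp$ \emph{eligible} if
\begin{equation}\label{eq:elig}
\hV(\vrp)\le\alpha\,(2-\gamma)\,R(\vrp).
\end{equation}
Report $D(\vrp)$ for an eligible rule that maximizes $R(\vrp)-\hV(\vrp)$. If no rule is eligible, report nothing.
\end{enumerate}

We will see that $U_k$ and $J_k$ are both unbiased for the number of incorrect PSMs in $D(\vrp)$. The first counts matches in database $k$, and the second counts matches in all the other decoy databases. So $\gamma$ is close to $1$ unless some database stands out, and if $\gamma\ge2$ nothing is reported. Once the rows are sorted, the cost is $O(md)$ operations per rule.

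\subsection{What changes when another column is hidden?}

Fix the whole array $(C,X,Y^0,\dots,Y^d)$. For $j=0,\dots,d$, let \emph{view $j$} be the data that we would observe if columns $0$ and $j$ were exchanged. In view $j$ the target scores are $\max\{X_i,Y_i^j\}$, the $i$th PSM is incorrect if $Y_i^j>X_i$, and the decoys are the other $d$ columns. View $0$ is the actual data.

We indicate the view by a superscript and keep the original column labels. Thus $U_k^j$ is the statistic of decoy column $k$ in view $j$, and $V^j(\vrp)$ is the number of incorrect PSMs in $D^j(\vrp)$.

\begin{lem}\label{lem:views}
For every rule, every $j$ and every $k\ne j$:
\begin{enumerate}
\item[(i)] $\sum_{l\ne j}U_j^l=dV^j$ and $U_j^k\le dV^j/(n-r)$;
\item[(ii)] $V^j\le U_j^k+T_k^j$;
\item[(iii)] $J_k^j=J_j^k$ and $\sum_{l\ne j}J_l^j=\sum_{l\ne j}U_l^j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_i^l$ be the set of scores among $Y_i^0,\dots,Y_i^d$ that exceed $Y_i^l$. Put
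\[
\rho_i^l=1+|B_i^l|,\qquad g_i^l=\one\{Y_i^l>X_i\}\,\vrp(C_i,Y_i^l,B_i^l).
\]
These quantities do not depend on the view, and $V^j=\sum_ig_i^j$.

In view $k$, column $l$ beats the target exactly when $Y_i^l>X_i$ and $Y_i^l>Y_i^k$. In that case the hidden score $Y_i^k$ is not in $B_i^l$, so $B_i^l$ is the set of decoy scores above $Y_i^l$. Consequently
\begin{align*}
U_j^k&=\sum_i g_i^j\,\one\{Y_i^j>Y_i^k\}\,\frac{d}{n-\rho_i^j},\\
J_j^k&=\sum_i\sum_{l\notin\{j,k\}}g_i^l\,\one\big\{Y_i^l>\max(Y_i^j,Y_i^k)\big\}\,\frac{d}{(n-\rho_i^l)(n-\rho_i^l-1)} .
\end{align*}
Exactly $n-\rho_i^j$ columns lie below column $j$ in row $i$, and $g_i^j=1$ implies $\rho_i^j\le r$. This gives (i).

For (ii), take a row with $g_i^j=1$. If $Y_i^k<Y_i^j$, the row contributes at least $1$ to $U_j^k$. Otherwise it is counted in $T_k^j$.

The expression for $J_j^k$ is symmetric in $j$ and $k$. Finally, a marked match of rank $\rho$ lies above exactly $n-\rho-1$ decoys. Its total contribution to the sum of the $J$ statistics of a view is therefore $d/(n-\rho)$, which is also its contribution to the sum of the $U$ statistics. This proves (iii).
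\end{proof}

With exchangeable databases, $E\,U_k^j$ is the same for all $j\ne k$, and so is $E\,J_k^j$. Parts (i) and (iii) therefore give
\begin{equation}\label{eq:unbiased}
E\,U_k(\vrp)=E\,J_k(\vrp)=E\,V(\vrp).
\end{equation}
This identity accounts for both foreign spectra and mismatched native spectra, without estimating the proportion of either.

\subsection{Finite sample FDR control}

\begin{thm}\label{thm:fdr}
With exchangeable databases, BDC satisfies
\[
\FDR\le\max\Big\{\alpha,\ \frac1{d+1}\Big\}
\]
for every $m$, $s$ and $\Phi$. The same bound holds for any other data-dependent choice of an eligible rule. In particular, BDC controls the FDR at level $\alpha$ whenever $d\ge1/\alpha-1$.
\end{thm}

Why is the bound a maximum rather than a sum? No view can detect that its own hidden column is unusual, but every other view sees that column as a decoy. If only one view finds its decoys balanced, then all of its discoveries may be false. The other views then report nothing, so the total cost is $1/n$. If two or more views are balanced, each limits the errors of the others, and the total cost is $\alpha$. A given array falls into only one of these cases.

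\begin{proof}
Let $Q^j$ be the largest FDP of an eligible rule in view $j$, with $Q^j=0$ if there is no such rule. By exchangeability all the $Q^j$ have the same expectation, and $\FDR\le E\,Q^0$. It therefore suffices to show that every array satisfies
\begin{equation}\label{eq:goal}
\sum_{j=0}^dQ^j\le\max\{1,\alpha n\}.
\end{equation}
Let $\B=\{j:\gamma^j<2\}$ and $b=|\B|$. Since $\hV>0$, we have $Q^j=0$ for $j\notin\B$. This proves \eqref{eq:goal} when $b\le1$, so assume that $b\ge2$.

For $j\in\B$ let $x_j=V^j/\hV^j$, evaluated at an eligible rule that attains $Q^j$. Put $x_j=0$ if no rule is eligible. By \eqref{eq:elig}, $Q^j\le\alpha(2-\gamma^j)x_j$. It remains to prove that
\begin{equation}\label{eq:goal2}
\sum_{j\in\B}(2-\gamma^j)\,x_j\le n .
\end{equation}

We use two inequalities. First, by \eqref{eq:defs} and Lemma~\ref{lem:views}(iii), for every $k\ne j$ and every rule in $\Phi$,
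\begin{equation}\label{eq:link}
U_j^k\le\gamma^k(J_j^k+s)=\gamma^k(J_k^j+s)\le\gamma^k\,\hV^j .
\end{equation}
Second, since every $\gamma^j\ge1$,
\[
(2-\gamma^j)\gamma^k+(2-\gamma^k)\gamma^j=2-2(\gamma^j-1)(\gamma^k-1)\le2 .
\]
Writing $\Gamma_j=\sum_{k\in\B\setminus\{j\}}\gamma^k$ and summing over the unordered pairs in $\B$, we get
\begin{equation}\label{eq:pairs}
\sum_{j\in\B}(2-\gamma^j)\,\Gamma_j\le b(b-1).
\end{equation}

\emph{Case 1: $b\le n/2$.} Lemma~\ref{lem:views}(ii), \eqref{eq:link} and $T_k^j\le\hV^j$ give $x_j\le1+\gamma^k$ for every $k\ne j$. Averaging over $k\in\B\setminus\{j\}$ yields $x_j\le1+\Gamma_j/(b-1)$. Since $0<2-\gamma^j\le1$ on $\B$, \eqref{eq:pairs} bounds the left side of \eqref{eq:goal2} by $b+b\le n$.

\emph{Case 2: $b\ge(n+1)/2$.} Here $b>r$. In the identity $dV^j=\sum_{k\ne j}U_j^k$, bound the terms with $k\in\B$ by \eqref{eq:link}, and the other $n-b$ terms by Lemma~\ref{lem:views}(i). This gives
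\[
d\,x_j\le\Gamma_j+\frac{(n-b)\,d\,x_j}{n-r},\qquad\text{that is,}\qquad x_j\le\frac{n-r}{(n-1)(b-r)}\,\Gamma_j .
\]
By \eqref{eq:pairs}, the left side of \eqref{eq:goal2} is at most $b(b-1)(n-r)/\{(n-1)(b-r)\}$. To see that this is at most $n$, note that
\[
n(n-1)(b-r)-b(b-1)(n-r)=(n-b)\big[(n-r)(n+b-1)-n(n-1)\big].
\]
The bracket is positive, because
\[
(n-r)(n+b-1)\ge\frac{2n-1}{3}\cdot\frac{3n-1}{2}=n^2-\frac{5n}6+\frac16>n(n-1).\qedhere
\]
\end{proof}

\section{Power and the number of decoy databases}

Theorem~\ref{thm:fdr} needs no assumption beyond Definition~\ref{def:exch}. The further assumptions in this section only describe when BDC is also powerful.

\subsection{Competing with the best rule in the family}

Call the rows $(C_i,X_i,Y_i^0,\dots,Y_i^d)$ \emph{$\Delta$-dependent} if they can be partitioned into $\Delta$ classes, each consisting of mutually independent rows. This holds, for example, if the spectra form independent clusters of size at most $\Delta$. BDC does not need to know the clusters.

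For a rule $\vrp$ write
\[
\bar R=E\,R(\vrp),\qquad\bar V=E\,V(\vrp),\qquad\bar W=\max\{\bar V,\ E\,T_1(\vrp)\}.
\]
If $\vrp$ is monotone, then every decoy that beats a reported target is marked. Hence $T_k\le U_k$, and $\bar W=\bar V$ by \eqref{eq:unbiased}. For such a rule $\bar R-\bar W$ is the expected number of correct discoveries.

\begin{thm}\label{thm:finite}
Suppose that the databases are exchangeable, the rows are $\Delta$-dependent, and $\Phi$ is finite. Let $\delta\in(0,1)$ and $L=\log(4n|\Phi|/\delta)$, and suppose that $\eps\coloneqq3\Delta L/s\le1/4$. Then with probability at least $1-\delta$, the FDP of BDC is at most $(1+3\eps)\alpha$, and its number of correct discoveries satisfies
\[
S\ge(1-6\eps)\big(\bar R(\vrp)-\bar W(\vrp)\big)-2s
\]
for every $\vrp\in\Phi$ with $\bar W(\vrp)+2s\le(1-4\eps)\,\alpha\bar R(\vrp)$.
\end{thm}

The proof is in Supplementary Section~\ref{sup:finite}. With $s$ of order $(\Delta L\,\alpha\bar R)^{1/2}$, the relative loss in level is of order $(\Delta L/(\alpha\bar R))^{1/2}$. The bound on the FDP holds for every $d\ge2$, so BDC can also be used with only a few decoys by an analyst who is willing to assume weak dependence.

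\subsection{Attaining the power of the Bayes oracle}

\begin{defn}
The law of a row $(C,X,Y^0,\dots,Y^d)$ is \emph{regular} if $C$ takes values in a Euclidean space and:
\begin{itemize}
\item given $(C,X)$, the scores $Y^0,\dots,Y^d$ are iid with a continuous distribution function $F_C$;
\item given $C$, the score $X$ has a density apart from a possible atom at $-\infty$.
\end{itemize}
\end{defn}

Let $\ell=P(Y^0>X\mid C,Z)$ be the posterior error probability. The oracle knows $\ell$ and reports the PSMs for which it is smallest \citep{suncai}. Its power per spectrum at level $a\in[0,1]$ is
\[
\Pi(a)=\sup\big\{E[\psi\,(1-\ell)]:\ \psi=\psi(C,Z)\in[0,1],\ E[\psi\,\ell]\le a\,E\,\psi\big\}.
\]
We say that the oracle is a \emph{$p_0$-threshold at level $a$} if the supremum is attained by some $\psi=\one\{Z>t(C)\}$ with $1-F_C(t(C))\le p_0$. In words, the oracle prefers higher scores, and it reports no match whose p-value exceeds $p_0$. Define
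\[
\eta=P\big(\mathrm{Binomial}(d,p_0)\ge r\big).
\]
For $p_0<1/3$, Hoeffding's inequality gives $\eta\le\exp\{-2d(1/3-p_0)^2\}$.

At the usual FDR levels $\eta$ is negligible. Suppose that there are no covariates and that a threshold $t$ of level $a$ reports a fraction $q$ of the spectra. Then
\[
aq\ge P(Y^0>t\ge X)\ge(1-F(t))(1-q).
\]
If $a\le0.01$ and $q\le5/6$ we may therefore take $p_0=0.05$. For $d=99$, Chernoff's bound then gives $\eta<10^{-17}$.

We now fix a version of BDC that knows nothing about the law. Let $E_1,E_2,\dots$ enumerate the finite unions of boxes with rational corners in the space of $(c,z)$. Take $s=m/\log m$, and let $\Phi$ consist of the rules
\[
\vrp_k(c,z,A)=\one\{(c,z)\in E_k,\ |A|<r\},\qquad k=1,\dots,m .
\]

\begin{thm}\label{thm:oracle}
Fix $d$ and $\alpha$. Suppose that the databases are exchangeable, and that the rows share a fixed regular law and are $\Delta_m$-dependent with $\Delta_m=o(m/\log^2m)$. If the oracle is a $p_0$-threshold at a level $a<(1-\eta)\alpha$, then the above version of BDC satisfies
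\[
\liminf_{m\to\infty}\frac{E\,S}{m}\ge(1-\eta)\,\Pi(a).
\]
\end{thm}

\begin{proof}
Let $\psi=\one\{Z>t(C)\}$ be the oracle at level $a$. We may assume that $E\,\psi>0$. Consider the monotone rule $\vrp^*=\one\{z>t(c),\ |A|<r\}$. Given $(C,X,Y^0)$, the number of decoys above $Z$ is binomial with parameters $d$ and $1-F_C(Z)$. On the event $\psi=1$, it is therefore less than $r$ with conditional probability at least $1-\eta$. It follows that
\[
\bar R(\vrp^*)\ge(1-\eta)\,m\,E\,\psi,\qquad
\bar R(\vrp^*)-\bar W(\vrp^*)\ge(1-\eta)\,m\,\Pi(a),
\]
and that $\bar W(\vrp^*)=\bar V(\vrp^*)\le a\,m\,E\,\psi<\alpha\bar R(\vrp^*)$.

Given $\xi>0$, choose $k$ such that $(C,Z)$ falls in the symmetric difference of $E_k$ and $\{z>t(c)\}$ with probability at most $\xi$. The ratios $\bar R/m$ and $\bar W/m$ do not depend on $m$, and each changes by at most $\xi$ when $\vrp^*$ is replaced by $\vrp_k$. For small $\xi$ we thus still have $\bar W(\vrp_k)<\alpha\bar R(\vrp_k)$.

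Apply Theorem~\ref{thm:finite} with $\delta=1/m$. Then $L=O(\log m)$, $\eps\to0$ and $s/m\to0$. For large $m$ the rule $\vrp_k$ therefore belongs to $\Phi$ and meets the condition of that theorem. Hence $\liminf E\,S/m\ge(1-\eta)\Pi(a)-2\xi$, and we let $\xi\to0$.
\end{proof}

Supplementary Section~\ref{sup:uncal} extends this result to null distributions that vary between spectra in a way that the covariates do not explain.

\subsection{Can we manage with fewer databases?}

In this section a procedure is any, possibly randomized, way of selecting PSMs from the observed data, and $d\ge1$. Put
\[
\kappa=\min\{1,\ \alpha(d+1)\},
\]
and let $\bar\Pi$ be the least concave majorant of $\Pi$ on $[0,1]$. The majorant appears because the FDR is an expectation, so a procedure may mix different levels; see \citet{heller}.

\begin{lem}\label{lem:line}
Let the rows be iid with a regular law, and suppose that $\Pi(a)\le u+va$ on $[0,1]$, where $u,v\ge0$. Then, uniformly over all procedures,
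\[
E\,S/m\le u\,P(R>0)+v\,\FDR+o(1)\qquad\text{as }m\to\infty .
\]
\end{lem}

The proof is in Supplementary Section~\ref{sup:line}.

\begin{thm}\label{thm:lower}
\emph{(a)} Suppose that a procedure controls the FDR at level $\alpha$ whenever the databases are exchangeable. Then $P(R>0)\le\kappa$ under every such law. For iid rows with a regular law,
\[
\limsup_{m\to\infty}E\,S/m\le\kappa\,\bar\Pi(\alpha/\kappa).
\]

\emph{(b)} Suppose only that the procedure controls the FDR at level $\alpha$ whenever the columns are iid given $(C,X)$. Then, for iid rows with a regular law,
\begin{equation}\label{eq:iid}
(1-\theta)^{d+1}\,\FDR+\theta(1-\theta)^d\,P(R>0)\le\alpha\qquad\text{for all }\theta\in[0,1].
\end{equation}
If moreover $d+1<1/\alpha$, and $\bar\Pi$ has a supporting line at $\alpha$ with positive slope and intercept, then $\limsup E\,S/m\le\bar\Pi(\alpha)-\zeta$ for some $\zeta>0$ that does not depend on the procedure.
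\end{thm}

\begin{proof}
(a) Start from any law with exchangeable databases. Build a new array by making every spectrum foreign and placing the $n$ vectors $Z,Y^1,\dots,Y^d$ in the columns in uniformly random order. The new databases are exchangeable and every PSM is incorrect. With probability $1/n$ the vector $Z$ lands in column $0$, and on that event the observed data have their original law. Hence $P(R>0)/n\le\alpha$.

Now take a supporting line $u+va$ of $\bar\Pi$ at $\alpha/\kappa\in(0,1)$. We have $u,v\ge0$, because $\bar\Pi$ is nonnegative and nondecreasing. Lemma~\ref{lem:line} bounds the limit superior by $u\kappa+v\alpha=\kappa\bar\Pi(\alpha/\kappa)$.

(b) Fix $m$ and $\tau>0$, and draw an array of iid rows with the given law. Independently for each column $j$, with probability $\theta$, replace all its entries $Y_i^j$ by $\max\{Y_i^j,\ X_i+\tau\xi_j\}$. Here the $\xi_j$ are iid uniform on $(0,1)$. The resulting columns are iid given $(C,X)$ and almost surely have no ties, so the FDR for this array is at most $\alpha$.

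With probability $(1-\theta)^{d+1}$ no column is changed, which contributes the first term of \eqref{eq:iid}. With probability $\theta(1-\theta)^d$ only column $0$ is changed. In that case every PSM is incorrect, so the FDP is $\one\{R>0\}$. The observed data are then those of the original model with each $X_i$ shifted by $\tau\xi_0$. Translation is continuous in $L^1$, so as $\tau\to0$ their law converges in total variation to the original one. This proves \eqref{eq:iid}.

The pairs $(P(R>0),\FDR)\in[0,1]^2$ that satisfy \eqref{eq:iid} form a compact subset of $[0,1]\times[0,\alpha]$. At the corner $(1,\alpha)$ the left side of \eqref{eq:iid} equals $\alpha+(1-\alpha n)\theta+O(\theta^2)$, so this corner is excluded when $\alpha n<1$. For a supporting line with $u,v>0$, the maximum of $u\,P(R>0)+v\,\FDR$ over the compact set is therefore strictly less than $u+v\alpha=\bar\Pi(\alpha)$. Lemma~\ref{lem:line} completes the proof.
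\end{proof}

Part (b) matters because decoy databases are generated independently in practice. It shows that this extra knowledge does not move the threshold. Combining part (a) with BDC brackets the optimal power for every number of databases.

\begin{cor}\label{cor}
Let $d\ge2$, and let the rows be iid with a regular law. Suppose that $\Pi$ is concave and that the oracle is a $p_0$-threshold at every level in $(0,\alpha/\kappa)$. Consider all procedures that control the FDR at level $\alpha$ whenever the databases are exchangeable. The best limiting value of $E\,S/m$ among them lies between
\[
(1-\eta)^2\,\kappa\,\Pi(\alpha/\kappa)\qquad\text{and}\qquad\kappa\,\Pi(\alpha/\kappa).
\]
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{thm:lower}(a). For the lower bound, run BDC at level $\alpha/\kappa=\max\{\alpha,1/n\}$ with probability $\kappa$, and otherwise report nothing. By Theorem~\ref{thm:fdr} the FDR is at most $\alpha$. By Theorem~\ref{thm:oracle} the limiting power is at least $\kappa(1-\eta)\Pi(a)$ for every positive $a<(1-\eta)\alpha/\kappa$. Concavity gives $\Pi(a)\ge(a\kappa/\alpha)\,\Pi(\alpha/\kappa)$, and we let $a$ increase to $(1-\eta)\alpha/\kappa$.
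\end{proof}

\begin{example}
Take no covariates and let $F(z)=\exp\{-\int_z^1(1-y)^4\,dy/y\}$ on $(0,1]$. Let $X$ have distribution function $z/F(z)$ on $(0,1]$, with its remaining mass, about 12\%, at $-\infty$. Then $Z$ is uniform on $(0,1)$ and $\ell=(1-Z)^4$. Hence $\Pi(a)=(5a)^{1/4}(1-a)$ for $a\le1/5$, and $\Pi$ is constant thereafter. This function is concave.

Let $\alpha=0.01$. With 99 decoy databases, BDC correctly identifies 46.8\% of the spectra in the limit, as does the oracle. With 9 decoy databases, no procedure that is valid under Definition~\ref{def:exch} can exceed $0.1\cdot\Pi(0.1)<7.6\%$.
\end{example}

\section{Discussion}

Multiple decoys were introduced to reduce variability and to increase power. We have shown that they can also replace the independence assumption. Within the model of Definition~\ref{def:exch}, this answers the question of \citet{he}: the spectrum-level FDR can always be controlled, and $1/\alpha-1$ decoy databases are what it takes to do so at essentially full power. Theorem~\ref{thm:fdr} also allows the score and rank thresholds to be chosen from the data.

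Several limitations remain. First, the decoys must still imitate the incorrect target matches. An excess of near-identical peptides in the target database, for instance, would violate Definition~\ref{def:exch}. Second, our optimality results are asymptotic and concern weak dependence. Under strong dependence BDC remains valid, but it may report nothing unless $s$ is large, and we do not know the optimal power in that regime. Third, the lower bounds apply to procedures that must be valid under every dependence, so a user who can bound the dependence may need fewer databases. Finally, we have not evaluated BDC on real data, where the choice of $s$ and $\Phi$ will matter.

\textbf{Related work.} The closest work is that of \citet{emery}, from which we take the idea of ranking a target among its own decoys. For spectrum identification, the mix-max procedure \citep{kkn,kn18} accounts for both native and foreign errors, but it needs calibrated scores. Averaged TDC \citep{kn17,ktn} uses several decoy databases, and its FDR control is supported empirically. \citet{lee} extend competition to unequal and shared control groups, starting from exchangeability conditional on the scores of the other hypotheses. \citet{zhang} shows that the single-decoy threshold can fail almost completely under dependence, in the spirit of Example~\ref{ex:fail}. The repairs given there require information about the joint law of the null signs.

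Among general methods, those of \citet{by} and \citet{wang} allow arbitrary dependence, but they start from valid p-values or e-values and are typically conservative. \citet{fithian} require a model for the dependence. Resampling the joint null distribution for FDR control goes back to \citet{yb}, and \citet{rsw} give asymptotic guarantees. Exact permutation methods \citep{meinshausen,hsg,hemerik} guarantee that $P(\mathrm{FDP}>a)\le\delta$, which bounds the FDR by $a+(1-a)\delta$. With $d$ resamples they need $\delta\ge1/(d+1)$, so at $d+1=1/\alpha$ this route leaves only $a=0$. A similar additive term appears in conformal risk control \citep{crc}. Theorem~\ref{thm:fdr} replaces that sum by a maximum.

Averaging over the identity of the hidden column is the standard device of permutation testing and conformal inference, and the first claim of Theorem~\ref{thm:lower}(a) is the usual resolution limit of such tests. Linking two views through a statistic that is symmetric in their two columns resembles the leave-two-out comparison in the analysis of the jackknife+ \citep{jack}.

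\clearpage
\section{Supplementary Material}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sup:finite}

\emph{Concentration.} For a fixed rule, each of $R$, $V$, $T_k$, $U_k$ and $J_k$ is a sum over the rows of a function of one row with values in $[0,3/2]$. For $U_k$ this follows from $d/(n-r)\le3(n-1)/(2n-1)$. For $J_k$, the marked matches of a row have distinct ranks, so the row contributes at most
\[
\sum_{\rho=1}^r\frac{d}{(n-\rho)(n-\rho-1)}=\frac{r}{n-r-1}\le1 .
\]
Let $H$ be any such sum and let $\mu=E\,H$. As in \citet{janson}, apply H\"older's inequality across the $\Delta$ classes, and use independence and convexity within each class. For $|\theta|\le1$ this gives
\[
E\exp\Big(\frac{2\theta H}{3\Delta}\Big)\le\exp\Big(\frac{2(e^\theta-1)\mu}{3\Delta}\Big)\le\exp\Big(\frac{2(\theta+\theta^2)\mu}{3\Delta}\Big).
\]
By Markov's inequality with $\theta=\pm\eps$, each of the bounds
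\[
H\le(1+\eps)\mu+s/2,\qquad H\ge(1-\eps)\mu-s/2
\]
fails with probability at most $\exp\{-\eps s/(3\Delta)\}=e^{-L}$.

We need the upper bound for $V$ and for every $U_k$, $J_k$ and $T_k$. We need the lower bound for $R$ and for every $J_k$. These are $4d+2\le4n$ bounds per rule, so with probability at least $1-\delta$ they all hold for all rules. We work on this event. By \eqref{eq:unbiased}, every rule satisfies
\begin{equation}\label{eq:sandwich}
(1-\eps)\bar V+s/2\le J_k+s\le\hV\le(1+\eps)\bar W+3s/2 .
\end{equation}
Both $U_k$ and $V$ are at most $(1+\eps)\bar V+s/2$. Therefore
\[
\gamma\le\frac{1+\eps}{1-\eps}\qquad\text{and}\qquad V\le\frac{1+\eps}{1-\eps}\,\hV\le(1+3\eps)\hV .
\]
An eligible rule has $\hV\le\alpha R$, which proves the bound on the FDP.

\emph{Eligibility.} Suppose that $\vrp$ satisfies $\bar W+2s\le(1-4\eps)\alpha\bar R$. Multiplying by $1+\eps$ gives $(1+\eps)\bar W+2s\le(1-3\eps)\alpha\bar R$. Since $2-\gamma\ge(1-3\eps)/(1-\eps)$, the lower bound on $R$ and \eqref{eq:sandwich} give
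\[
\alpha(2-\gamma)R\ge(1-3\eps)\alpha\bar R-s/2\ge(1+\eps)\bar W+3s/2\ge\hV .
\]
So $\vrp$ is eligible.

\emph{Power.} Let $\hat\vrp$ be the selected rule. Since $\alpha\le1/2$, it satisfies $\hV\le R-\hV$. Hence
\[
S\ge R(\hat\vrp)-(1+3\eps)\hV(\hat\vrp)\ge(1-3\eps)\big(R(\hat\vrp)-\hV(\hat\vrp)\big)\ge(1-3\eps)\big(R(\vrp)-\hV(\vrp)\big).
\]
For the rule $\vrp$ we have $\bar W\le\bar R/2$, and so
\[
R-\hV\ge\bar R-\bar W-\eps(\bar R+\bar W)-2s\ge(1-3\eps)(\bar R-\bar W)-2s .
\]
The last two displays give the claimed bound on $S$.\qed

\subsection{Proof of Lemma~\ref{lem:line}}\label{sup:line}

The rows are independent, and given $C_i$ the decoy scores are independent of $(X_i,Y_i^0)$. Hence, given all the observed data and any randomization, the $i$th PSM is incorrect with probability $\ell_i=\ell(C_i,Z_i)$.

Let $G$ be the quantile function of $\ell$, let $\widehat G$ be the empirical quantile function of $\ell_1,\dots,\ell_m$, and put $w=\int_0^1|\widehat G-G|\le1$. This is also the $L^1$ distance between the two distribution functions on $[0,1]$, so $E\sqrt w\to0$ by the Glivenko--Cantelli theorem.

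Suppose that the procedure reports a nonempty list $D$. Put $q=|D|/m$ and $\bar\ell=\sum_{i\in D}\ell_i/|D|$. The conditional expectations of the FDP and of $S/m$ are $\bar\ell$ and $q(1-\bar\ell)$ respectively. With $g=\int_0^qG$ we have
\[
q\bar\ell\ge\int_0^q\widehat G\ge g-w .
\]
Thresholding $\ell$, with randomization at the boundary, gives a $\psi$ with $E\,\psi=q$ and $E[\psi\,\ell]=g$. Therefore $q-g\le\Pi(g/q)\le u+vg/q$, and
\[
q(1-\bar\ell)\le q-g+w\le u+v\bar\ell+vw/q+w .
\]
If $q\ge\sqrt w$, the right side is at most $u+v\bar\ell+(v+1)\sqrt w$. If $q<\sqrt w$, then $q(1-\bar\ell)$ trivially obeys the same bound. Taking expectations,
\[
E\,S/m\le u\,P(R>0)+v\,\FDR+(v+1)\,E\sqrt w .
\]
The last term does not depend on the procedure.\qed

\subsection{Unknown spectrum-specific null distributions}\label{sup:uncal}

Suppose that each spectrum has its own unobserved continuous null distribution $F$, and that given $(C,F,X)$ its incorrect scores are iid from $F$. Define $\ell$, $\Pi$ and the $p_0$-threshold condition with $(C,F)$ in place of $C$. The oracle now knows the null distribution of every spectrum.

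Following the idea of calibrating decoys in \citet{kn17}, search $d'$ further decoy databases and append their scores to $C_i$. If all the databases are exchangeable, then Definition~\ref{def:exch} holds with the enlarged covariates, so Theorem~\ref{thm:fdr} still applies.

Assume the remaining conditions of Theorem~\ref{thm:oracle} for the enlarged rows. Then for every $\xi>0$ there is a finite $d'$ for which
\[
\liminf_{m\to\infty}E\,S/m\ge(1-\eta)\Pi(a)-2\xi .
\]
Indeed, the first paragraph of the proof of Theorem~\ref{thm:oracle} is unchanged if we treat $F$ as a covariate. By the Glivenko--Cantelli theorem, $F$ is almost surely a measurable function of an infinite sequence of further decoy scores. The event $\{Z>t(C,F)\}$ can therefore be approximated arbitrarily well in probability by a finite union of rational boxes involving $C$, $Z$ and finitely many of those scores. Taking $d'$ to be their number, the rest of the proof applies as written.

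\subsection{A fixed set of null hypotheses}\label{sup:fixed}

In the setting of \citet{emery} there is a set $N$ of true null hypotheses, and a discovery is false if it belongs to $N$. Suppose that $Z_i=Y_i^0$ for $i\in N$, and that $Z_i=X_i$ is arbitrary for $i\notin N$. Suppose also that the law of $(C,N,X,Y^0,\dots,Y^d)$ is invariant under permutations of the columns.

Use rules $\vrp(c,z)$ that ignore the ranks, and replace the statistics of step 2 by
\[
U_k=\sum_i\vrp(C_i,Y_i^k),\qquad J_k=\frac1{d-1}\sum_{1\le l\le d,\ l\ne k}U_l,\qquad T_k=0 .
\]
Steps 3 and 4 are unchanged. We still have $J_k^j=J_j^k$, so \eqref{eq:link} holds. Now $V^j\le U_j^k$ for every $k\ne j$, and hence $x_j\le\Gamma_j/(b-1)$ when $b\ge2$. By \eqref{eq:pairs}, the left side of \eqref{eq:goal2} is at most $b\le n$. This variant therefore also has FDR at most $\max\{\alpha,1/(d+1)\}$ under arbitrary dependence. It counts decoys from all the hypotheses, so it does not adapt to the proportion of true nulls, and we do not claim oracle power for it.

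\end{document}
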